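\documentclass{article}
\usepackage[scale=.7]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An elementary counterexample to Tian's Stabilization Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jin showed that the $\alpha_k$-invariants of an ample line bundle on a smooth surface need not be eventually constant, or even eventually monotone. We give a short elementary proof: the square of any elliptic curve has a polarization with $\alpha_k=k/\lfloor5k/2\rfloor$. As complements, we obtain the same behavior on a weak del Pezzo surface, and for the anticanonical bundle of a Fano manifold.
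\end{abstract}

\section{Introduction}

This article gives a simple proof of Jin's theorem that Tian's quantized $\alpha$-invariants can fail to stabilize.

Tian's $\alpha$-invariant first appeared in his criterion for the existence of K\"ahler--Einstein metrics \cite{Tian87}. Its level $k$ version $\alpha_k(L)$ measures the worst singularity of a member of $|kL|$ (Definition \ref{def}). The sequence $\alpha_k(L)$ converges to its infimum, which is $\alpha(L)$, by work of Demailly \cite[Appendix A]{CS} and Shi \cite{Shi}. Tian asked whether the limit is reached after finitely many steps \cite[Question 1]{Tian90}, \cite[Conjecture 5.3]{Tian12}. We consider this prediction and a weaker folklore one in the non-equivariant form used in \cite{Jin}.

\begin{conjecture}\label{stab}
If $L$ is an ample line bundle on a projective manifold, then $\alpha_k(L)=\alpha(L)$ for all but finitely many $k$.
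\end{conjecture}

\begin{conjecture}\label{mono}
If $L$ is an ample line bundle on a projective manifold, then the sequence $\alpha_k(L)$ is non-increasing from some index on.
\end{conjecture}

Stabilization holds for anticanonically polarized smooth del Pezzo surfaces, by Cheltsov's computations \cite{Che}, and for toric manifolds, by Jin--Rubinstein \cite{JR}. For a Fano variety with $\alpha(-K_X)\leq1$, Birkar proved that the infimum is attained \cite{Bir}. On the negative side, Ahmadinezhad--Cheltsov--Schicho \cite{ACS} refuted a stronger prediction of Tian, that stabilization begins at the degree in which the section ring is generated. Jin then disproved Conjectures \ref{stab} and \ref{mono} themselves \cite[Theorem 1.4]{Jin}.

\begin{theorem}[Jin]\label{main theorem}
There exist a smooth projective surface $S$ and an ample line bundle $L$ on $S$ for which the sequence $\alpha_k(L)$ is neither eventually constant nor eventually monotone.
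\end{theorem}

The only earlier proof we know is Jin's. It uses a six-fold blow-up of the Hirzebruch surface $\mathbb{F}_2$ and checks ampleness in a Picard lattice of rank eight. It then applies a result of S\"uss \cite{Sus} to reduce to $\CC^*$-invariant divisors, and solves an integer program in twelve variables.

We keep Jin's guiding idea, that a divisor in $|kL|$ cannot have a half-integral coefficient, but we use a different surface and a direct lower bound. On the square of an elliptic curve, the diagonal $F$ and the antidiagonal $G$ satisfy $5F+G\sim2L$ for an ample $L$. Intersecting an arbitrary $D\in|kL|$ with $F$ and $G$, and estimating an integral in one variable, gives
$$
\alpha_k(L)=\frac{k}{\lfloor5k/2\rfloor}.
$$
No blow-up, degeneration or semicontinuity theorem is needed. As with Jin's example, the formula shows that the Blum--Jonsson estimate $\alpha_k=\alpha+O(1/k)$ \cite[Corollary 5.2]{BJ} has the optimal order.

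The ingredients are classical. The local estimate (Lemma \ref{local}) is a special case of inversion of adjunction \cite[\S7]{Kol}. We prove it directly by Weierstrass preparation, a method developed much further by Phong--Sturm \cite{PS}. Bounding thresholds along the fibers of a fibration is also a known technique; see Hwang \cite{Hwa}. Divisors on abelian varieties with a component of multiplicity $\lfloor kd/(d-1)\rfloor$ occur, for a different purpose, in Debarre--Hacon \cite{DH}.

We add two complements, neither of which is used in proving Theorem \ref{main theorem}. Jin remarks that his surface has nef and big anticanonical class. Our local estimate and B\'ezout's theorem give an example with this property as well (Theorem \ref{weak dP}). He also leaves open whether the conjectures can fail when $X$ is Fano and $L=-K_X$. We show that they fail for the Hilbert scheme of two points on $\PP^n$, $n\geq6$ (Theorem \ref{Fano}). We are not aware of an earlier example of this kind.

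\bigskip
\noindent\textbf{Organization.}
The definitions and the local estimate are in \S\ref{prelim}. We construct $(S,L)$ in \S\ref{setup} and prove Theorem \ref{main theorem} in \S\ref{computation}. The two complements occupy \S\ref{dP section} and \S\ref{Fano section}.

\section{Preliminaries}\label{prelim}

We work over $\CC$. Integrals are taken with respect to Lebesgue measure.

\subsection{Thresholds and \texorpdfstring{$\alpha$}{alpha}-invariants}

\begin{definition}\label{def}
Let $D$ be an effective divisor on a projective manifold $X$, with local equation $f$ at a point $p$. Its \textit{log canonical thresholds} are
$$
\lct_p(D):=\sup\left\{c\geq0:|f|^{-2c}\text{ is integrable near }p\right\},\qquad\lct(D):=\inf_{p\in X}\lct_p(D).
$$
For an ample line bundle $L$ and $k\in\NN_+$, set
$$
\alpha_k(L):=k\inf_{D\in|kL|}\lct(D),\qquad\alpha(L):=\inf_k\alpha_k(L).
$$
\end{definition}

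At a general point of a component of multiplicity $N$, the divisor $D$ has equation $z^N$ in suitable coordinates. Hence
\begin{equation}\label{upper}
\lct(D)\leq1/N\quad\text{if $D$ has a component of multiplicity $N$.}
\end{equation}

\subsection{A local estimate}

\begin{lemma}\label{monic}
Fix a disc $\Omega\subset\CC$, an integer $n\geq0$, and $c\geq0$ with $cn<1$. The integrals $\int_\Omega|P|^{-2c}$ are bounded uniformly over all monic polynomials $P$ of degree $n$.
\end{lemma}
\begin{proof}
We may assume $n\geq1$. If $r_1,\ldots,r_n$ are the roots of $P$, then $|P(w)|\geq\min_i|w-r_i|^n$, so $|P(w)|^{-2c}\leq\sum_i|w-r_i|^{-2cn}$. The integral of each summand over $\Omega$ is at most $\operatorname{area}(\Omega)+\int_{|u|<1}|u|^{-2cn}<\infty$.
\end{proof}

\begin{lemma}\label{local}
Let $C$ be a smooth irreducible curve on a smooth projective surface, and let $p\in C$. Write an effective divisor as $D=mC+R$ with $C\not\subset\Supp R$. If $m$ and the local intersection number $(R\cdot C)_p$ are both at most $N\in\NN_+$, then $\lct_p(D)\geq1/N$.
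\end{lemma}
\begin{proof}
Choose coordinates $(z,w)$ centered at $p$ with $C=\{z=0\}$. By Weierstrass preparation, $D$ has a local equation $z^mP(z,w)$, where $P$ is a monic polynomial in $w$ of degree $(R\cdot C)_p$. Let $0\leq c<1/N$, and let $\Omega$ be a small disc about $0$. Integrating first in $w$, we get from Lemma \ref{monic}
$$
\int_{\Omega\times\Omega}|z^mP(z,w)|^{-2c}\leq\mathrm{const}\cdot\int_\Omega|z|^{-2cm},
$$
which is finite because $cm<1$.
\end{proof}

\section{The surface and its polarization}\label{setup}

Let $E=\CC/\Lambda$ be any elliptic curve. On $S:=E\times E$, with coordinates $(x,y)$, consider the divisors
$$
\Theta:=\{x=0\}+\{y=0\},\qquad F:=\{x-y=0\},\qquad G:=\{x+y=0\},
$$
and put
$$
L:=\cO_S(\Theta+2F).
$$
The divisor $\Theta$ is ample. The system $|2F|$ is base point free, since $2F$ is the pullback of a divisor of degree two on $E$. Thus $L$ is ample.

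Let $\wp$ be the Weierstrass function of $E$. The function $\wp(x)-\wp(y)$ has divisor $F+G-2\Theta$, so
\begin{equation}\label{relation}
2L\sim5F+G.
\end{equation}
The curves $F$ and $G$ are fibers of the maps $x\mp y:S\to E$, so they are nef and $F^2=G^2=0$. They meet transversally at the four points $(x,x)$ with $2x=0$. With \eqref{relation}, this gives
\begin{equation}\label{numbers}
F\cdot G=4,\qquad L\cdot F=2,\qquad L\cdot G=10.
\end{equation}

\section{Computing the \texorpdfstring{$\alpha_k$}{alphak}-invariants}\label{computation}

The following statement implies Theorem \ref{main theorem}.

\begin{theorem}\label{surface main}
For the pair $(S,L)$ of \S\ref{setup} and every $k\in\NN_+$,
$$
\alpha_k(L)=\frac{k}{\lfloor5k/2\rfloor}=
\begin{cases}
\dfrac25,&k\text{ even},\\[2ex]
\dfrac{2k}{5k-1},&k\text{ odd}.
\end{cases}
$$
In particular, $\alpha(L)=2/5$, and $\alpha_{2j}(L)<\alpha_{2j+1}(L)>\alpha_{2j+2}(L)$ for all $j\geq1$.
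\end{theorem}
\begin{proof}
Write $k=2j+\eps$ with $\eps\in\{0,1\}$, and set $N:=\lfloor5k/2\rfloor=5j+2\eps$. By \eqref{relation}, the divisor
$$
j(5F+G)+\eps(\Theta+2F)
$$
belongs to $|kL|$. It contains $F$ with multiplicity $N$, so $\alpha_k(L)\leq k/N$ by \eqref{upper}.

Conversely, take any $D\in|kL|$ and any $p\in S$. Let $C$ be the translate of $F$ through $p$, and write $D=mC+R$ with $C\not\subset\Supp R$. Since $C$ is numerically equivalent to $F$ and $G$ is nef, \eqref{numbers} gives
$$
(R\cdot C)_p\leq R\cdot C=2k\leq N,\qquad0\leq R\cdot G=10k-4m.
$$
As $m$ is an integer, the second relation gives $m\leq N$. Lemma \ref{local} now yields $\lct_p(D)\geq1/N$. Hence $\alpha_k(L)\geq k/N$.
\end{proof}

\section{A weak del Pezzo example}\label{dP section}

In this section we apply Lemma \ref{local} to a surface with nef and big anticanonical class.

Let $Q\subset\PP^2$ be a smooth conic and $p_1\in Q$. Blow up $p_1,\ldots,p_5$ in turn, where $p_{i+1}$ is the point at which the proper transform of $Q$ meets the $i$-th exceptional curve. Call the result $\pi:S'\to\PP^2$. The proper transforms $E_1,\ldots,E_5$ of the exceptional curves form a chain, and their total transforms are $e_i=E_i+\cdots+E_5$. Let $H$ be the pullback of a line. The proper transform $\wt Q\sim2H-\sum e_i$ meets $E_5$ transversally and misses the other $E_i$. Put
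$$
A:=5e_1+4e_2+3e_3+2e_4+e_5,\qquad L':=\cO_{S'}(31H-A).
$$

\begin{theorem}\label{weak dP}
The divisor $-K_{S'}$ is nef and big, $L'$ is ample, and $\alpha_k(L')=k/\lfloor125k/2\rfloor$ for every $k\in\NN_+$.
\end{theorem}
\begin{proof}
We have $-K_{S'}\sim H+\wt Q$, $-K_{S'}\cdot\wt Q=1$ and $K_{S'}^2=4$, which proves the first claim. Next, $L'^2=31^2-55>0$, $L'\cdot E_i=1$ and $L'\cdot\wt Q=47$. Every other irreducible curve has positive intersection with
$$
L'\sim21H+5\wt Q+e_2+2e_3+3e_4+4e_5.
$$
So $L'$ is ample by the Nakai--Moishezon criterion.

Set $N:=\lfloor125k/2\rfloor\geq62k$. Any $D\in|kL'|$ has the form $\pi^*(qQ+\Gamma)-kA$, where $q\geq0$ and $\Gamma$ is an effective divisor of degree $r=31k-2q$ not containing $Q$. Let $\mu_i\geq0$ be the multiplicity at $p_i$ of the proper transform of $\Gamma$. Then
$$
D+kA=q\wt Q+\wt\Gamma+\sum_{j=1}^5b_jE_j,\qquad b_j:=jq+\mu_1+\cdots+\mu_j.
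$$
B\'ezout's theorem for $\Gamma$ and $Q$ gives $\sum\mu_i\leq2r$. Thus $b_j\leq4q+2r=62k\leq N$ for $j\leq4$, and the multiplicity of $E_5$ in $D$ is
\begin{equation}\label{E5}
b_5-15k\leq47k+q\leq N.
\end{equation}

We claim that $\lct_p(D)\geq1/N$ for all $p$. If $p$ lies on no $E_j$, apply Lemma \ref{local} to a general line through $p$; here $m=0$ and $R\cdot C=31k$. Otherwise, apply it to $C=E_j$, with $j$ the largest index such that $p\in E_j$. We have just seen that $m\leq N$. Set $b_0=\mu_6=0$. Since $\wt\Gamma\cdot E_j=\mu_j-\mu_{j+1}\leq\mu_j$,
$$
(R\cdot E_j)_p\leq
\begin{cases}
b_{j-1}+\mu_j,&p\notin\wt Q,\\
q+\mu_5,&p\in\wt Q.
\end{cases}
$$
Both bounds are at most $4q+2r\leq N$, which proves the claim.

Finally, take $q=\lfloor31k/2\rfloor$ and let $\Gamma$ be $r$ times the tangent line to $Q$ at $p_1$. The corresponding $D$ is effective because $q\geq5k$. Here $\sum\mu_i=2r$, so equality holds throughout \eqref{E5}, and \eqref{upper} gives $\lct(D)\leq1/N$.
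\end{proof}

\section{An anticanonical Fano example}\label{Fano section}

In this section we combine Lemma \ref{monic} with a group action. We use two standard results.
\begin{enumerate}
\item[(a)] A connected solvable linear algebraic group acting on a non-empty projective variety has a fixed point \cite[Theorem 10.4]{Bor}.
\item[(b)] On a complete linear system on a projective manifold, the function $D\mapsto\lct(D)$ is lower semicontinuous \cite[Theorem 0.2]{DK}.
\end{enumerate}

Let $V=\CC^{n+1}$, with coordinates $x_0,\ldots,x_n$, and let $\cU$ be the tautological subbundle on $\Gr(2,V)$. Consider the $\PP^2$-bundle of lines in $\Sym^2\cU$,
$$
X:=\left\{(U,[q])\in\Gr(2,V)\times\PP(\Sym^2V):q\in\Sym^2U\right\}.
$$
Each $q$ factors as $uv$ with $u,v\in U$. So $X$ parametrizes lines in $\PP^n$ with an unordered pair of points on them. It is the Hilbert scheme of two points on $\PP^n$, and has dimension $2n$.

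\begin{theorem}\label{Fano}
For $n\geq6$, the manifold $X$ is Fano and
$$
\alpha_k(-K_X)=
\begin{cases}
\dfrac1{n+1},&k\text{ even},\\[2ex]
\dfrac{k}{(n+1)k-1},&k\text{ odd}.
\end{cases}
$$
In particular, Conjectures \ref{stab} and \ref{mono} fail for $(X,-K_X)$.
\end{theorem}
\begin{proof}
\textit{Step 1: divisor classes.}
Let $H$, $\Sigma$ and $\Delta$ be the zero divisors of the linear form $q\mapsto u_0v_0$, the Pl\"ucker coordinate $x_0\wedge x_1$, and the discriminant of $q$, respectively. Then $H$ and $\Sigma$ are pullbacks of hyperplane sections of the two factors, and their classes form a basis of $\Pic(X)$. The discriminant is quadratic in $q$ with values in $(\det\cU)^2$. Also $\det\Sym^2\cU=(\det\cU)^3$, and $\Gr(2,V)$ has canonical bundle $(\det\cU)^{n+1}$. Using the relative Euler sequence for $K_X$, we obtain
\begin{equation}\label{classes}
\Delta\sim2H-2\Sigma,\qquad-K_X\sim3H+(n-2)\Sigma.
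\end{equation}
In particular, $-K_X$ is ample.

\textit{Step 2: a chart.}
Put $\xi=(s_0,\ldots,s_{n-1},1)$ and $\eta=(t_0,\ldots,t_{n-2},1,0)$. By completing the square, the map
$$
(s,t,\delta)\longmapsto\left(\langle\xi,\eta\rangle,[\xi^2-\delta\eta^2]\right)
$$
identifies $\CC^{2n}$ with the open set $W\subset X$ where $(x_{n-1}\wedge x_n)|_U\neq0$ and $u_nv_n\neq0$. On $W$, the equations of $H$, $\Sigma$ and $\Delta$ are the irreducible polynomials
\begin{equation}\label{equations}
s_0^2-\delta t_0^2,\qquad s_0t_1-s_1t_0,\qquad\delta.
\end{equation}

Let $B\subset GL(V)$ be the connected solvable group preserving the flag $\{x_0=0\}\supset\{x_0=x_1=0\}\supset\cdots$. It fixes exactly one line and one point of $\PP^n$, so its only fixed point on $X$ is the origin of $W$. By (a), the closed invariant set $X\setminus B\cdot W$ is empty. Every component of $H$, $\Sigma$ or $\Delta$ is $B$-invariant, and therefore meets $W$. So these three divisors are prime.

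\textit{Step 3: invariant divisors.}
By (a), the closure of the $B$-orbit of any member of $|-kK_X|$ contains a $B$-invariant divisor. By (b), passing to this divisor does not increase the threshold. It thus suffices to consider invariant divisors. This standard reduction is the analogue for $B$ of the one used for tori in \cite{Sus,Jin}.

A point outside $H\cup\Sigma\cup\Delta$ is a pair of points of the affine space $\{x_0=1\}$ with different $x_1$-coordinates. A triangular affine map takes such a pair to $\{(0,\ldots,0),(1,0,\ldots,0)\}$. So the complement of $H\cup\Sigma\cup\Delta$ is a single $B$-orbit. By \eqref{classes}, the invariant members of $|-kK_X|$ are therefore exactly
$$
D=aH+b\Sigma+e\Delta,\qquad a+2e=3k,\qquad a+b=(n+1)k,
$$
with $a,b,e$ non-negative integers.

\textit{Step 4: thresholds.}
Let $\eps\in\{0,1\}$ be the parity of $k$, and set $N:=(n+1)k-\eps\geq6k$. Since $a\equiv k\pmod2$, we have $a\geq\eps$, that is, $b\leq N$. The choice $a=\eps$, $e=(3k-\eps)/2$ gives $b=N$, so $\alpha_k(-K_X)\leq k/N$ by \eqref{upper}.

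For the reverse inequality, take any invariant $D$ and $0\leq c<1/N$. Note that $2a$, $b$ and $e$ are all at most $N$. By \eqref{equations}, where $t_0\neq0$ the equation $f$ of $D$ on $W$ satisfies
$$
|f|^{-2c}=\left|s_1-s_0t_1/t_0\right|^{-2cb}\left|s_0^2-\delta t_0^2\right|^{-2ca}|t_0|^{-2cb}\,|\delta|^{-2ce}.
$$
Integrate over any polydisc, first in $s_1$ and then in $s_0$. By Lemma \ref{monic}, in degrees $b$ and $2a$, the first two factors contribute bounded quantities. The product of the last two is integrable. Hence $\lct_p(D)\geq1/N$ on $W$, and by invariance on $B\cdot W=X$. This gives $\alpha_k(-K_X)=k/N$.
\end{proof}

\end{document}
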